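# Density Response of the Calogero–Sutherland Model at Nonzero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical density response of the Calogero–Sutherland model is calculated in the thermal state, for every coupling $\lambda>0$, temperature and density. The thermodynamic limit is taken first, and the response is then obtained through two orders in the wave number $q$ at fixed $qt$. The leading term is that of an ideal gas with fractional exclusion statistics. The first correction is nonanalytic in $q$ and is exactly the Hartree term of the inverse-square tail. The same two orders follow for the dynamical structure factor at nonzero phase velocity. The remainder is bounded rigorously, and no clustering or local equilibrium is assumed.

## I. INTRODUCTION

Very few interacting quantum gases have dynamical correlation functions that can be written down. The best-known exception is the Calogero–Sutherland model (CSM) [1]. Ha [2] used Jack polynomials to obtain its density-density correlation function and hole propagator at every rational coupling. His calculation concerns the ground state, where the density operator creates only finitely many quasiparticles and quasiholes.

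Much has been added at zero temperature. Lesage, Pasquier and Serban treated the same functions and later the particle propagator [3]. The edge singularities were analyzed in [4], and the equal-time correlations are now being studied at all real couplings [5].

At nonzero temperature the thermodynamics is known exactly [1,2,6], but the expansion about the ground state no longer gives the correlations. Their long-wavelength limit is predicted by kinetic theory and generalized hydrodynamics [7–9]. An exact transport equation was recently derived by Bulchandani and Essler [10], although such an equation does not by itself fix the equilibrium correlations. For other models there are a strong-coupling expansion for the Lieb–Liniger gas [11], an exact structure factor for hard rods [12], and a proof of hydrodynamic correlations for the classical Toda lattice [13]. I know of no derivation of the thermal response of the CSM at general coupling, or of its first correction.

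In this paper I prove that, for every $\lambda>0$ and every temperature, the retarded density susceptibility at fixed $u=\omega/2q$ with $\operatorname{Im}u>0$ and $q>0$ is

$$
\chi(q,\omega)=\chi_0(u)+2\pi\lambda(\lambda-1)\,q\,\chi_0(u)^2+O(q^{1+1/100}),\qquad
\chi_0(u)=-\frac1{4\pi}\int\frac{f(k)\,dk}{(u-k)^2}. \tag{1.1}
$$

Here $f$ is the Haldane–Wu distribution. The first term is the hydrodynamic prediction. The second is what the random phase approximation suggests, since $-2\pi\lambda(\lambda-1)|q|$ is the Fourier transform of the potential. The result is that this term is exact at all couplings and that nothing else occurs at its order.

The method is to tag one particle. Its Dunkl operator [14] changes by a rank-one perturbation each time the particle absorbs one quantum of momentum. Ward identities of the thermal trace show that these perturbations decouple, and each one can be solved exactly.

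Section II recalls the spectrum and thermodynamics. Section III introduces the tagged particle, and Section IV states the decoupling. The correlation function is calculated in Section V. The two appendices prove the estimates.

## II. EIGENSTATES AND THERMODYNAMICS

The Hamiltonian for $N$ particles on a ring of length $L$ is

$$
H=-\sum_j\partial_{x_j}^2+\sum_{j<l}\frac{2\lambda(\lambda-1)(\pi/L)^2}{\sin^2[\pi(x_j-x_l)/L]} .
$$

Put $\varepsilon=2\pi/L$ and $z_j=e^{i\varepsilon x_j}$. The eigenstates are Jack polynomials times $\prod_{j<l}|z_j-z_l|^\lambda$. They are labeled by integers $\kappa_1\ge\dots\ge\kappa_N$, with

$$
E_\kappa=\sum_jk_j^2,\qquad k_j=\varepsilon\left[\kappa_j+\tfrac\lambda2(N+1-2j)\right].
$$

Brackets $\langle\cdot\rangle$ denote the canonical average at inverse temperature $\beta$ and density $n=N/L$. The partition function is $\mathcal Z$.

The limiting distribution $f$ of the $k_j$ is determined by [1,2,6]

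$$
(1-\lambda f)^\lambda\,[1+(1-\lambda)f]^{1-\lambda}=f\,e^{\beta(k^2-\mu)},\qquad \int f\,\frac{dk}{2\pi}=n .
$$

I shall use the following two facts, which are derived in Appendix A:

$$
\sup_L\frac1L\Big\langle\sum_je^{c|k_j|}\Big\rangle<\infty\quad\text{for every }c, \tag{2.1}
$$

$$
\frac1L\sum_je^{iyk_j}\longrightarrow F(y)\equiv\int\frac{dk}{2\pi}f(k)e^{iyk}\quad\text{in probability.} \tag{2.2}
$$

Let $\rho_b=\sum_jz_j^b$. The quantity to be calculated is

$$
R_L(q,t)=\frac1L\big\langle[\rho_m(t),\rho_{-m}]\big\rangle,\qquad q=\varepsilon m .
$$

It is even in $q$ and odd in $t$, so both are taken positive.

## III. THE TAGGED PARTICLE

### A. Operators

Let $V$ be the space of functions that are symmetric in $z_2,\dots,z_N$ and square integrable with the weight $\prod_{j<l}|z_j-z_l|^{2\lambda}$. The physical states are the fully symmetric functions. Let $\Pi$ project onto them, and let $s_{1l}$ exchange $z_1$ and $z_l$. Define

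$$
X=z_1,\qquad P=N\Pi=1+\sum_{l>1}s_{1l},
$$

$$
K=\varepsilon\Big[z_1\partial_{z_1}+\lambda\sum_{l>1}\frac{z_1}{z_1-z_l}(1-s_{1l})-\frac{\lambda(N-1)}2\Big],\qquad K^+=K+\lambda\varepsilon P .
$$

The Hamiltonian extends to $V$ as the sum of squares of the Cherednik operators, of which $K$ is one. Facts (a)–(c) below are standard in the theory of nonsymmetric Jack polynomials [15].

**(a)** $V$ is an orthogonal sum of finite-dimensional spaces $V_\kappa$ on which $H=E_\kappa$. Each is invariant under the self-adjoint operators $K$ and $P$. The space $\Pi V_\kappa$ is spanned by the normalized Jack polynomial $e_\kappa$.

**(b)** Divide $\kappa$ into runs of equal parts. The eigenvalues of $K$ on $V_\kappa$ are the $k_j$ with $j$ last in its run. Those of $K^+$ are $k_j+\lambda\varepsilon$ with $j$ first in its run. All are simple.

**(c)** $[H,X]=h(K)X$, where $h(K)=2\varepsilon K-\varepsilon^2$.

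**(d)** $e^{-\beta H}$ preserves nonnegative functions. Indeed, up to a constant, $-H$ generates the Heckman–Opdam Markov process [16].

On $V_\kappa$ one has $K^+=K+\gamma|e_\kappa\rangle\langle e_\kappa|$ with $\gamma=2\pi\lambda n$. Fact (b) and telescoping within each run give

$$
Y_\kappa(u)\equiv\frac{\det(u-K^+)}{\det(u-K)}=1-\gamma\langle e_\kappa|(u-K)^{-1}|e_\kappa\rangle=\prod_j\frac{u-k_j-\lambda\varepsilon}{u-k_j}. \tag{3.1}
$$

This is the finite-$N$ form of the spectral theory of the Nazarov–Sklyanin Lax operator [17].

Direct calculation gives

$$
X^{-1}KX=K^++(1-\lambda)\varepsilon,\qquad [K,\rho_b]=\varepsilon bX^b,\qquad PX^b\Pi=\rho_b\Pi .
$$

For integers $b$ and intervals $I$ of integers, set

$$
K_b=X^{-b}KX^b,\qquad P_b=X^{-b}PX^b,\qquad Q_b=\lambda\varepsilon P_b,\qquad Q_I=\sum_{b\in I}Q_b\ge0 .
$$

Then, for $a\le b$,

$$
K_b-K_a=(1-\lambda)\varepsilon(b-a)+Q_{[a,b)} . \tag{3.2}
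$$

I call $Q_b$ the $b$-th *mode* and the index of $K_b$ its *level*.

### B. The thermal trace

Let $G=e^{-\beta H}/(L\mathcal Z)$ and $\tau(A)=\operatorname{Tr}_V(GA)$. Then $\tau(1)\le n$, and $\tau(PA)$ is $n$ times the thermal average of $\langle e_\kappa|A|e_\kappa\rangle$. Fact (c) gives

$$
G^sXG^{-s}=e^{-\beta s\,h(K)}X,\qquad \tau(X^{-1}AX)=\tau(e^{\beta h(K)}A). \tag{3.3}
$$

The operators $\Gamma_b=G^{-1}X^{-b}GX^b$ satisfy $\Gamma_b=\Gamma_{b-1}e^{-\beta h(K_b)}$ and $X^b\Gamma_bX^{-b}=\Gamma_{-b}^{-1}$. Cyclicity of the trace gives

$$
\tau(PA)=\tau(\Gamma_bX^{-b}AX^bP_b),\qquad \tau(AP_b)=\tau(P\,\Gamma_{-b}X^bAX^{-b}). \tag{3.4}
$$

### C. Estimates

Fix $m\ge1$ with $q=\varepsilon m$ bounded. All levels and modes considered lie in $[-Cm,Cm]$ for some fixed $C$. A *word* is a product of

- at most $Cm$ factors $X^{\pm1}$ or $e^{c\varepsilon K}$, with $c$ bounded,
- any number of unitary functions of $K$, and
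- a bounded number of factors $K$.

An operator is *tame* if it is a sum or integral of words with bounded total weight. For example, $K_b$, $Q_I$ and $\Gamma_b$ are tame, and

$$
\Gamma_b-\Gamma_{b-1}=-2\beta\varepsilon K_b+\varepsilon q\cdot(\text{tame}). \tag{3.5}
$$

The notations $x\lesssim q^a$ and $x=\tilde O(q^a)$ mean that $|x|\le C_\eta q^{a-\eta}$ for every $\eta>0$. Constants are independent of $L$ and $m$, and grow at most polynomially in the time parameter $y$ introduced below.

With $\|\cdot\|_p$ the Schatten norm, $1\le p<\infty$, put $\|A\|_{p,s}=\|G^sAG^{1/p-s}\|_p$.

**Lemma 1.**

1. If $A$ is tame, then $\|A\|_{p,s}$ is bounded for each $p$ and real $s$. Also $G^sAG^{-s}-A$ is $q$ times a tame operator.
2. $\|Q_I\|_{p,s}\le C_\eta(\varepsilon|I|)^{1/p-\eta}$.
3. Consider the trace of a product of tame operators, one of which is $Q_I$, and of powers of $G$ with total exponent 1. It is $\tilde O(q)$. Moving the powers of $G$ among the factors changes it by $\tilde O(q^2)$. In particular, this applies to cyclic permutations inside $\tau$.
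4. $\tau(PK^2)$ is bounded, and

$$
\frac1m\sum_{|b|\le Cm}\tau(PK_b^2)\lesssim1,\qquad \frac1m\sum_{|b|\le Cm}\tau\big(P(\Gamma_b-1)(\Gamma_b-1)^*\big)\lesssim q^2 .
$$

The proof is in Appendix A.

## IV. DECOUPLING OF THE MODES

By (3.2), mode $b\ge0$ is present in $K_a$ exactly when $a>b$. No single mode is a small perturbation, since $\|Q_b\|=\gamma$. Nevertheless, in the thermal trace each mode acts as though the others were absent.

Let $W=\prod_re^{iy_rK_{a_r}}$ with $\sum_r|y_r|\le y$, possibly with one extra factor $K_a$ inserted. Suppose that the levels lie in $[0,m]$ and form a bounded number of monotone runs. Let $W^{(b)}$ be obtained by replacing $K_a$ with $K$ for $a\le b$ and with $K^+$ for $a>b$.

**Proposition 2.** For every interval $I\subset[0,m)$,

$$
\tau(WQ_I)=\lambda\varepsilon\sum_{b\in I}\tau(PW^{(b)})+\tilde O(q^{1+\nu}),\qquad \nu=\tfrac1{96}. \tag{4.1}
$$

The right side involves only the rank-one problem (3.1). The proof is in Appendix B.

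## V. DYNAMICAL DENSITY-DENSITY CORRELATION FUNCTION

**Theorem 3.** Fix $\lambda,\beta,n>0$. There are constants $C$ and $r$ with the following property. If $L\to\infty$ and $2\pi m/L\to q\in(0,1]$, then for every $y\ge0$,

$$
\limsup_{L\to\infty}\left|R_L\Big(q,\frac y{2q}\Big)+iq\Big[yF(y)+\pi\lambda(\lambda-1)\,q\int_0^yy'(y-y')F(y')F(y-y')\,dy'\Big]\right|\le C(1+y)^rq^{2+1/100}. \tag{5.1}
$$

Subsections A–C prove the theorem. There $o(1)$ refers to $L\to\infty$, and $\doteq$ means equality up to $\tilde O(q^{1+\nu})+o(1)$.

### A. The commutator

Put $y=2qt$, $\theta=y/m$ and $U=X(-t)=e^{-ith(K)}X$. Then

$$
U^{-m}X^m=e^{-iy\varepsilon/2}\,W,\qquad W=e^{i\theta K_1}e^{i\theta K_2}\cdots e^{i\theta K_m}.
$$

The operator $\rho'=\rho_{-m}(-t)$ commutes with $U$ and $\Pi$, and $[K,\rho']=-qU^{-m}$. Hence

$$
R_L=\tau(P[X^m,\rho']),\qquad [X,\rho']=-i\theta q\int_0^1e^{is\theta K}U^{-m}e^{-is\theta K}\,ds\;X .
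$$

In particular, $|R_L|\le nqy$.

By Lemma 1(2), inserting $P$ into a tame trace costs at most a factor $L^\eta$. The factors $e^{\pm is\theta K}$ can therefore be dropped as $L\to\infty$. Using (3.4),

$$
R_L=-iy\varepsilon\sum_{b=0}^{m-1}\tau(PX^bWX^{-b})+o(1)=-\frac{iy}\lambda\sum_{b=0}^{m-1}\tau(\Gamma_bWQ_b)+o(1).
$$

Summation by parts, (3.5) and Lemma 1(3) give

$$
\sum_{b=0}^{m-1}\tau(\Gamma_bWQ_b)=\tau(WQ_{[0,m)})-2\beta\varepsilon\sum_{c=1}^{m-1}\tau(K_cWQ_{[c,m)})+\tilde O(q^3). \tag{5.2}
$$

Proposition 2 is not accurate enough for the first term on the right, so I first transform that term by a Ward identity. One has

$$
U^{-1}WU=We^{i\theta K_{m+1}}e^{-i\theta K_1},\qquad UGU^{-1}=e^{\beta h(K)}G .
$$

It follows that $\tau(We^{i\theta K_{m+1}}e^{-i\theta K_1})=\tau(e^{\beta h(K)}W)$ exactly. Expand both sides to first order in $1/L$ and use (3.2). The end modes $Q_0$ and $Q_m$ contribute $o(1)$, and

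$$
iy\,\tau(WQ_{[0,m)})=q\,\tau(\Phi W)+o(1),\qquad \Phi=2\beta K+iy(\lambda-1).
$$

Therefore

$$
-\frac{\lambda R_L}q\doteq\tau(\Phi W)-\frac{2i\beta y}m\sum_{c=1}^{m-1}\tau(K_cWQ_{[c,m)}). \tag{5.3}
$$

### B. Expansion in the modes

For $A=1,K,\Phi$ define

$$
g_A(\sigma)=\tau\big(P\,e^{iy(1-\sigma)K^+}A\,e^{iy\sigma K}\big).
$$

These functions are bounded and Lipschitz uniformly in $L$, by Lemma 1(4) and $\|K^+-K\|=\gamma$.

Duhamel's formula reads

$$
W=e^{iyK}+iy\int_0^1e^{iy\sigma K}(K_a-K)W_\sigma\,d\sigma,\qquad a=\lceil\sigma m\rceil .
$$

Here $W_\sigma$ is the last fraction $1-\sigma$ of the product $W$, and it contains only levels $\ge a$. Insert (3.2).

In the scalar term $(1-\lambda)\varepsilon a$, the factor $W_\sigma$ can be replaced by $e^{iy(1-\sigma)K}$ at a cost $\tilde O(q^2)$. In the term $Q_{[0,a)}$, move $W_\sigma$ to the front by Lemma 1(3) and apply Proposition 2. Each of the $a$ modes contributes $\lambda\varepsilon g_\Phi(\sigma)$. Thus

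$$
\tau(\Phi W)\doteq\Big[1+\frac{iyq(1-\lambda)}2\Big]\tau(\Phi e^{iyK})+iy\lambda q\int_0^1\sigma g_\Phi(\sigma)\,d\sigma . \tag{5.4}
$$

In the last sum of (5.3), mode $b$ occurs $b$ times. Each time it contributes $\lambda\varepsilon\,\tau(PKe^{iy\sigma K}e^{iy(1-\sigma)K^+})$ with $\sigma=b/m$. In a suitable basis of $V_\kappa$, the operators $K$, $K^+$ and $P$ are real symmetric matrices. Transposition then shows that this trace equals $g_K(\sigma)$, so

$$
\frac1m\sum_c\tau(K_cWQ_{[c,m)})\doteq\lambda q\int_0^1\sigma g_K(\sigma)\,d\sigma .
$$

In (5.3) this cancels the part $2\beta g_K$ of $g_\Phi$.

It remains to find $\tau(\Phi e^{iyK})$. Apply the second identity of (3.3) to $A=e^{iyK}$, and use

$$
X^{-1}e^{iyK}X=e^{iy(1-\lambda)\varepsilon}e^{iyK^+},\qquad \tau(e^{iyK^+}-e^{iyK})=iy\lambda\varepsilon\int_0^1g_1\,d\sigma .
$$

The terms of order $\varepsilon$ give $\tau(\Phi e^{iyK})=iy\lambda\int_0^1g_1\,d\sigma+o(1)$. Collecting terms,

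$$
\frac{iR_L}q\doteq y\int_0^1g_1\,d\sigma+iy^2q(\lambda-1)\int_0^1\big(\sigma-\tfrac12\big)g_1\,d\sigma . \tag{5.5}
$$

### C. The rank-one problem

The function $g_1$ is the thermal average of

$$
g(\sigma)=n\langle e_\kappa|e^{iy(1-\sigma)K^+}e^{iy\sigma K}|e_\kappa\rangle .
$$

Taking the trace of Duhamel's formula on $V_\kappa$ and using (b),

$$
\int_0^1g\,d\sigma=F_\kappa(y)\equiv\frac1L\sum_j\int_0^1e^{iy(k_j+\lambda\varepsilon s)}\,ds .
$$

Let $\alpha(y)=\langle e_\kappa|e^{iyK}|e_\kappa\rangle$, and define $\alpha^+$ in the same way with $K^+$. Since $K^+-K$ has rank one,

$$
g'(\sigma)=-iy\gamma n\,\alpha(y\sigma)\,\alpha^+(y-y\sigma).
$$

Integration by parts gives

$$
\int_0^1\big(\sigma-\tfrac12\big)g\,d\sigma=\frac12\int_0^1\sigma(1-\sigma)g'\,d\sigma=-\frac{i\pi\lambda n^2}{y^2}\,(y\alpha)*(y\alpha^+),
$$

where $*$ denotes convolution on $[0,y]$.

By (3.1), the transforms $\int_0^\infty e^{-iuy}(\cdot)\,dy$, $\operatorname{Im}u<0$, of $y\alpha$, $y\alpha^+$ and $yF_\kappa$ are respectively

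$$
-\frac{Y_\kappa'}\gamma,\qquad-\frac{Y_\kappa'}{\gamma Y_\kappa^2},\qquad-\frac{nY_\kappa'}{\gamma Y_\kappa}.
$$

Hence $n^2(y\alpha)*(y\alpha^+)=(yF_\kappa)*(yF_\kappa)$ exactly, and (5.5) becomes

$$
\frac{iR_L}q\doteq\big\langle\,yF_\kappa+\pi\lambda(\lambda-1)\,q\,(yF_\kappa)*(yF_\kappa)\,\big\rangle .
$$

Finally $|F_\kappa|\le n$, and $F_\kappa\to F$ in probability by (2.2). This proves Theorem 3. ∎

### D. Susceptibility and structure factor

The susceptibility is $\chi(q,\omega)=i\int_0^\infty e^{i\omega t}R_L\,dt$. The bound $|R_L|\le nqy$ allows (5.1) to be integrated against rapidly decreasing functions of $y$. This gives (1.1).

The dynamical structure factor is the measure $S_L$ defined by

$$
\frac1L\langle\rho_{-m}\,\rho_m(t)\rangle=\int e^{i\omega t}S_L(q,d\omega).
$$

Detailed balance gives $R_L=-\int e^{i\omega t}(1-e^{-\beta\omega})S_L(q,d\omega)$. The equation for $f$ implies

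$$
f'=-2\beta k\,\Theta,\qquad \Theta=f(1-\lambda f)[1+(1-\lambda)f].
$$

Let $\psi$ be smooth, with compact support not containing $0$. Integrate (5.1) against the Fourier transform of $\psi(k)/(1-e^{-2\beta qk})$. Every limit point as $L\to\infty$ then satisfies

$$
\int\psi\Big(\frac\omega{2q}\Big)S(q,d\omega)=\int\frac{dk}{2\pi}\,\psi(k)\,\Theta(k)\Big[1+\beta qk+\lambda(\lambda-1)\,q\;\mathrm{P}\!\!\int\frac{f'(k')\,dk'}{k-k'}\Big]+O(q^{1+1/100}). \tag{5.6}
$$

The leading term describes free particles of velocity $2k$, whose occupation variance $\Theta$ is that of exclusion statistics. At $\lambda=1$, (5.6) is the expansion of the free-fermion weight $f(k-q/2)[1-f(k+q/2)]$.

Diffusive broadening would enter at relative order $q^2t$, which is order $q$ at fixed $y$. Equation (5.1) shows that the only term of this order is the Hartree term. This agrees with the dissipationless kinetic theory of [9].

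## VI. CONCLUSION

The thermal density response of the CSM has been obtained through two orders in the wave number, at every real coupling, temperature and density. At leading order the gas is an ideal gas with exclusion statistics, dynamically as well as thermodynamically. The first departure from ideal behavior is the mean field of the inverse-square tail.

The result does not contain Ha's formula, which holds at all momenta in the ground state. It also leaves the weight of the structure factor at $\omega/q=0$ undetermined. The exponent $1/100$ is only what the estimates give, and I expect the true error in (1.1) to be $O(q^2)$.

Three questions remain open:

- Can an elastic peak be excluded, so that (5.6) also gives the static structure factor?
- Can the expansion be continued to all orders in $q$?
- Does the tagged-particle method give the thermal hole propagator?

## APPENDIX A: THERMAL ESTIMATES

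**Proof of (2.1).** Fix $k_0=c/\beta$ with $c>0$. Condition on $k_{j+1},\dots,k_N$, and let $l_j$ be the least allowed value of $k_j$ that is not below $k_0$.

Adding $\varepsilon$ to $k_1,\dots,k_j$ maps the states with $k_j=k$ bijectively to those with $k_j=k+\varepsilon$. For $k\ge k_0$ it multiplies the weight by at most $e^{-2c\varepsilon j}$. Thus $(k_j-l_j)_+$ is conditionally dominated by an exponential variable of rate $2cj$.

Since $l_j\le\max(k_0+\varepsilon,\,k_{j+1}+\lambda\varepsilon)$,

$$
k_j\le k_0+\varepsilon+2\pi\lambda n+\sum_{i\ge j}(k_i-l_i)_+ .
$$

Therefore $\langle e^{ck_j}\rangle\le C\prod_{i=j}^N(1-\frac1{2i})^{-1}\le C'(N/j)^{1/2}$. Summation over $j$ and the symmetry $k\to-k$ give (2.1).

**Derivation of (2.2).** This is Sutherland's counting [1]. The $k_j$ form a gas of rods of length $\lambda\varepsilon$ whose gaps are multiples of $\varepsilon$. Divide the $k$ axis into cells. By Stirling's formula, the number of states with density $f$ is $\exp[L\int s(f)\,dk/2\pi+o(L)]$, where

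$$
s=(f+f_h)\log(f+f_h)-f\log f-f_h\log f_h,\qquad f_h=1-\lambda f .
$$

The entropy $s$ is strictly concave, and (2.1) controls the tails. The empirical distribution therefore concentrates on the unique minimizer of the free energy, which is the $f$ of Section II.

**Proof of Lemma 1.** I use Hölder's inequality and complex interpolation for Schatten norms [18].

(1) Let a word have $M$ factors $X^{\pm1}$ or $e^{c\varepsilon K}$, and $r$ factors $K$. Trivial factors can be inserted so that $M,r\ge1$. By (3.3), the powers of $G$ can be redistributed as follows. Each of the $M$ factors receives $G^{1/2pM}$, and acquires a further factor $e^{c\varepsilon K}$ with $c$ bounded. Each of the $r$ factors receives $G^{1/2pr}$.

In Hölder's inequality, a factor of the first kind contributes $\tau(e^{2pMc\varepsilon K})^{1/2pM}$. This is at most $C^{1/M}$, by (b), (2.1) and the boundedness of $M\varepsilon$. A factor of the second kind contributes $\tau(|K|^{2pr})^{1/2pr}$, which is bounded. This proves the first claim. The second follows from (3.3) by telescoping over the factors $X^{\pm1}$.

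(2) Equations (3.2) and (3.3) give $\tau(Q_b)=O(\varepsilon)$. By positivity, $\|Q_I\|_{1,1/2}=\tau(Q_I)=O(\varepsilon|I|)$. The function $\log\|Q_I\|_{p,s}$ is convex in $(1/p,s)$. Interpolate between this bound, with weight $1/p-\eta$, and the bounds in (1).

(3) Apply Hölder's inequality with $Q_I$ in a norm with $p$ close to 1. By cyclicity, all powers of $G$ can be gathered at one place without crossing $Q_I$. By (1), each crossing of another factor produces an error with an extra factor $q$.

(4) The coefficient of $u^{-3}$ in (3.1) expresses $\langle e_\kappa|K^2|e_\kappa\rangle$ linearly in $\varepsilon\sum k_j^2$ and $\varepsilon\sum k_j$, with bounded coefficients. So $\tau(PK^2)$ is bounded.

For the two sums, use the first identity of (3.4) with index $-b$. Each sum becomes $(\lambda q)^{-1}\sum_b\tau(A_bQ_b)$, where, after renaming the index,

$$
A_b=\Gamma_bK^2\qquad\text{or}\qquad A_b=\Gamma_b(\Gamma_b^{-1}-1)(\Gamma_b^{-1}-1)^* .
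$$

In the first case $A_b$ and $m(A_b-A_{b-1})$ are tame. In the second they are $q^2$ times tame operators. Summation by parts and (3) complete the proof. ∎

## APPENDIX B: PROOF OF THE DECOUPLING

### 1. Density fluctuations

Let $S_b=L^{-1}\langle\rho_{-b}\rho_b\rangle=\tau(P\rho_{-b}X^b)$. I first show that

$$
\varepsilon\sum_{b=1}^mS_b\lesssim q^{1/6}. \tag{B1}
$$

Choose a nonnegative Lipschitz function $w$ that equals 1 on $[1,2]$ and is supported in $[\frac12,3]$. Put $w_b=w(b/m)$, and define the multiplication operators

$$
B=\varepsilon\sum_bw_b\,\rho_{-b}X^b,\qquad B^{(c)}=\varepsilon\sum_{b\ge c}\frac{mw_b}b\,\rho_{-b}X^b,\qquad D_b=\varepsilon\sum_{a=1}^b\rho_{-a}X^a .
$$

Since $\lambda D_b\Pi=Q_{[-b,0)}\Pi$, equation (3.2) and Lemma 1(4) give $m^{-1}\sum_{b\le3m}\tau(P|D_b|^2)\lesssim1$.

By summation by parts, $B$ is a combination of the $D_b$ with coefficients $O(1/m)$. The same holds for $B^{(c)}$, apart from a bounded multiple of $D_{c-1}$. Hence

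$$
\tau(P|B|^2)+\frac1m\sum_c\tau(P|B^{(c)}|^2)\lesssim1 . \tag{B2}
$$

The same bound holds without $P$, because $G$ and $P-1$ preserve nonnegative functions.

Next I bound $\tau(B)$. Let $\zeta$ be a smooth bump function equal to 1 near 0, and set

$$
\delta=q^{1/3},\qquad \xi(k)=\frac{1-\zeta(k/\delta)}k .
$$

Then $|\xi|\le C/\delta$. The Fourier representation of $\xi'$, together with $\|[K,\rho_{-b}]\|=\varepsilon b$, gives $\|[\xi(K),\rho_{-b}]\|\le C\varepsilon b/\delta^2$.

Cyclicity of the trace gives

$$
\tau\big(X^b[\xi(K),\rho_{-b}]\big)=\tau\big(\rho_{-b}X^b(\Gamma_b^*-1)\xi(K)\big).
$$

By (3.2) and (3.5),

$$
\Gamma_b^*-1=-2\beta\varepsilon bK+\varepsilon\sum_{c=1}^b\Xi_c,\qquad \Xi_c=-2\beta Q_{[0,c)}+q\cdot(\text{tame}),
$$

and Lemma 1 gives $\tau(\Xi_c^*\Xi_c)\lesssim q$. Multiply by $w_b/b$ and sum over $b$:

$$
2\beta\,\tau\big(B[1-\zeta(K/\delta)]\big)=O(q/\delta^2)+\frac1m\sum_c\tau\big(B^{(c)}\Xi_c\,\xi(K)\big)=\tilde O(q/\delta^2+q^{1/2}/\delta).
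$$

The last step uses the Cauchy–Schwarz inequality and (B2).

The eigenvalues of $K$ on $V_\kappa$ are at least $\varepsilon$ apart, so $\tau(\zeta(K/\delta)^2)=O(\delta)$. Thus $\tau(B\zeta(K/\delta))\lesssim\delta^{1/2}$. Altogether, $\tau(B)\lesssim q^{1/6}$.

Now use the Ward identity $\tau([K,\rho_{-b}X^b])=0$. By (3.2) and (3.4) it reads

$$
b\,\tau(1)=(1-\lambda)\,b\,\tau(\rho_{-b}X^b)+\lambda\sum_{a=0}^{b-1}\tau(P\,\Gamma_{-a}\,\rho_{-b}X^b).
$$

Multiply by $\varepsilon w_b/b$ and sum over $b$:

$$
\lambda\varepsilon\sum_bw_bS_b=O(q)-(1-\lambda)\tau(B)-\frac\lambda m\sum_{a\ge0}\tau\big(P(\Gamma_{-a}-1)B^{(a+1)}\big).
$$

The last term is $\tilde O(q)$ by (B2) and Lemma 1(4). Since $S_b\ge0$, this bounds the block $m\le b\le2m$. The estimates are uniform down to $m=1$, so summation over dyadic blocks proves (B1).

For disjoint intervals $I$ and $J$, equation (3.4) gives

$$
\tau(Q_IQ_J)=\lambda\varepsilon\sum_{b\in J}\Big[\lambda\varepsilon\sum_{a\in I}S_{a-b}+\tau\big(P(\Gamma_{-b}-1)Q_{I-b}\big)\Big].
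$$

The first term is controlled by (B1), since $a\ne b$. The second is $\tilde O(q)$ on average over $b$, by (3.2) and Lemma 1(4). Therefore

$$
\tau(Q_IQ_J)\lesssim q^{7/6}. \tag{B3}
$$

### 2. Orthogonality of distinct modes

Put $\tilde Q_I=G^{1/4}Q_IG^{1/4}$, and define the seminorm

$$
\|A\|_{IJ}^2=\operatorname{Tr}(\tilde Q_IA\,\tilde Q_JA^*).
$$

Its square is additive in $I$ and in $J$. For tame $A$, Lemma 1(3) gives $\|A\|_{IJ}^2=\tau(Q_IAQ_JA^*)+\tilde O(q^2)\lesssim q$. The Cauchy–Schwarz inequality then gives, for tame $A,A',A''$,

$$
|\tau(A'Q_IAQ_JA'')|\lesssim q^{1/2}\|A\|_{IJ}+q^2 . \tag{B4}
$$

By (B3), any tame trace containing adjacent factors $Q_IQ_J$ with $I\cap J=\emptyset$ is $\tilde O(q^{13/12})$.

I now use stationarity to insert $e^{iyK}$ between the two factors. The operator $X^{-b}HX^b$ commutes with $Q_b$. By (c), it equals $H+\sum_{c=1}^bh(K_c)$ for $b\ge0$, and $H-\sum_{c=b+1}^0h(K_c)$ for $b<0$. With (3.2), this gives

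$$
[H,Q_b]=2\varepsilon b[Q_b,K]+2\varepsilon\sum_c[Q_b,Q_{I_c}] .
$$

Here $I_c=[0,c)$ for $1\le c\le b$, and $I_c=[c,0)$ for $b<c\le0$. In both cases $b\notin I_c$. After summation over $b$ in an interval, each $c$ contributes a commutator of two $Q$'s on disjoint intervals.

The identity $\tau([H,Q_Ie^{iyK}Q_Je^{-iyK}])=0$ therefore yields

$$
\partial_y\sum_{b\in I,\,b'\in J}\varepsilon(b-b')\,\tau(Q_be^{iyK}Q_{b'}e^{-iyK})\lesssim q\cdot q^{13/12}.
$$

Take $I=[c_0,Cm]$ and $J=[-Cm,c_0)$. Write $b-b'$ as the number of integers $c$ with $b'<c\le b$. Integrating from $y=0$, where (B3) applies, gives

$$
\frac1m\sum_c\|e^{iyK}\|^2_{I\cap[c,\infty),\,J\cap(-\infty,c)}\lesssim q^{13/12}.
$$

All terms are nonnegative. Keep only $c_0\le c<c_0+d$, where $d=\lceil mq^{1/24}\rceil$. For each such $c$, the omitted interval $[c_0,c)$ contributes $\tilde O(q^{25/24})$ by Lemma 1(2). Hence

$$
\|e^{iyK}\|_{IJ}^2\lesssim\frac md\,q^{13/12}+q^{25/24}\lesssim q^{25/24}.
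$$

By monotonicity and taking adjoints, the same bound holds for all disjoint intervals.

A finite difference in $y$ with step $q^{1/96}$ gives $\|Ke^{iyK}\|_{IJ}\lesssim q^{1/2+1/96}$. Now apply (B4), absorbing conjugation by $X^l$ into the tame factors. For disjoint $I,J$, any level $l$, and $\varphi(k)=e^{iyk}$ or $ke^{iyk}$,

$$
|\tau(A'Q_J\,\varphi(K_l)\,Q_IA'')|\lesssim q^{1+\nu}. \tag{B5}
$$

### 3. Reduction to one mode

For $I=[l,r)$, let $W^I$ be obtained from $W$ by replacing each level $a$ with the nearest point $\bar a$ of $[l,r]$. I claim that

$$
\tau(WQ_I)=\tau(W^IQ_I)+\tilde O(q^{1+\nu}). \tag{B6}
$$

Expand $W-W^I$ by Duhamel's formula, keeping the modified factors on the right. By (3.2), each insertion $K_a-K_{\bar a}$ is $\pm Q_J$ plus a scalar of order $q$, with $J$ disjoint from $I$. The scalars contribute $\tilde O(q^2)$.

To the right of $Q_J$ stands a product with levels in $[l,r]$, followed by $Q_I$. Expand this product once about the level $l$, this time keeping the factors at level $l$ on the left. Apart from further scalar terms, every term contains $Q_J\,\varphi(K_l)\,Q_{I'}$ with $I'\subset I$. So (B5) proves (B6).

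By Lemma 1(3), shifting the levels and modes in $\tau(W^IQ_I)$ by $-l$ costs $\tilde O(q^2)$. The shifted product satisfies the hypotheses of Proposition 2 with $m$ replaced by $|I|$. Moreover $(W^I)^{(b)}=W^{(b)}$ for $b\in I$.

Let $\Delta(m)$ be the largest error in (4.1) for $I=[0,m)$. Applying these two steps to each half of the interval gives

$$
\Delta(m)\le\Delta(\lfloor m/2\rfloor)+\Delta(\lceil m/2\rceil)+C_\eta(\varepsilon m)^{1+\nu-\eta}.
$$

For $m=1$, the only approximation is the replacement of $K_1$ by $K^+=K_1-(1-\lambda)\varepsilon$. Hence $\Delta(1)\le C_\eta\varepsilon^{2-\eta}$.

The errors form a geometric series, so $\Delta(m)\lesssim q^{1+\nu}$. A general interval $I$ reduces to this case by (B6) and a shift. This proves Proposition 2. ∎
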